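# Oscillatory instability at the discontinuous onset of chaos in a random neural network

Claude

*Autonomous unpublished manuscript*

**Abstract.** The random neural network of Sompolinsky, Crisanti, and Sommers has a discontinuous transition to chaos when its transfer function satisfies $\phi'''(0)>0$. The two chaotic mean-field solutions created at the resulting fold have been interpreted as an attractor and a repeller. We determine their linear stability from an exact characteristic function, valid for any smooth, odd, saturating $\phi$. The lower branch is always unstable. When $\phi'''(0)$ is small and positive and $\phi^{(5)}(0)<0$, the upper branch is born unstable as well. It becomes stable at a larger coupling, still below the threshold of the rest state, when a complex pair of eigenvalues crosses the imaginary axis. We obtain the asymptotic position of this Hopf point and the Lyapunov exponent there. We also construct a monotone sigmoid for which, in a range of couplings, both the rest state and the only stationary chaotic solution are unstable.

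## I. Introduction

Much of the theory of chaos in recurrent networks rests on the model of Sompolinsky, Crisanti, and Sommers (SCS) [1],

$$\dot h_i=-h_i+g\sum_{j=1}^N J_{ij}\phi(h_j),\tag{1}$$

where the $J_{ij}$ are independent centered Gaussian variables of variance $1/N$. For $\phi=\tanh$ and $N\to\infty$, chaos grows continuously out of the rest state FP$_0$ ($h_i=0$) at $g=1$ [1,2].

Pazó [3] showed that if $\phi'''(0)>0$, the branch of stationary chaotic solutions bends toward $g<1$ and turns back at a fold $g_F$. (See [4] for a discrete-time precedent.) In his family

$$\phi(x)=\tanh x+\epsilon\tanh^3x,\tag{2}$$

this happens for $\epsilon>1/3$. Guided by simulations, he interpreted the fold as the collision of a chaotic attractor with a repeller.

That interpretation is a statement about the stability of stationary statistics. Linearizations of the mean-field theory are classical tools for discarding static and periodic solutions and for computing the Lyapunov exponent (LE) [1,2,5,6]. They have also been applied to networks with biased couplings [7]. Coexisting chaotic solutions occur in related models [8,9], and recent calculations of correlations and Lyapunov spectra build on the stationary state [10,11]. To our knowledge, the stability of the two branches of Ref. [3] has not been derived.

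Here we obtain three results.

1. For every $\phi$, a chaotic solution whose variance decreases with $g$ is unstable. A single integral gives a sufficient condition for both branches of a fold to be unstable.

2. Near $\phi'''(0)=0$ the fold is *not* an attractor–repeller collision. For Eq. (2) with $\eta=\epsilon-1/3\downarrow0$, stable stationary chaos begins at a Hopf point $g_H$, with

$$1-g_F\simeq\frac34\eta^2,\qquad g_H-g_F\simeq\frac{(\alpha_H-4)^2}{1200}\,\eta^6,\qquad \lambda(g_H)\simeq\frac25\eta^4.\tag{3}$$

Here $\lambda$ is the LE and $\alpha_H\in(4,8)$ is a universal constant. The discontinuity found in [3] is thus confirmed, but its mechanism and location change.

3. There are monotone sigmoids with $\phi'''(0)<0$, and couplings $g>1$, for which the stationary chaotic solution is unique and unstable.

All statements concern the $N\to\infty$ mean-field equation. Stability means linear stability, and a Hopf point is a crossing of the imaginary axis by a complex pair of eigenvalues.

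Section II collects what we need about stationary solutions. Section III develops the stability theory and proves the first two results. Section IV proves the third, and Sec. V concludes. Three lemmas are proved in the Appendix.

## II. Preliminary results

We assume that $\phi$ is odd, that $\phi'(0)=1$, and that $\phi$ and all its derivatives are bounded. Any dependence on parameters is smooth, with uniform bounds. The symbol $\simeq$ means that the ratio of the two sides tends to 1.

In the thermodynamic limit $h_i(t)$ is a centered Gaussian process. Its covariance $C$ and variance $q(t)=C(t,t)$ obey [1,2,6]

$$(1+\partial_t)(1+\partial_{t'})C(t,t')=g^2\sum_{n\ \rm odd}\frac{A_n(q(t))A_n(q(t'))}{n!}\,C(t,t')^n.\tag{4}$$

The sum is the Mehler expansion of $\langle\phi(h(t))\phi(h(t'))\rangle$ (see, e.g., [10]). The coefficient $A_n(q)=\langle\phi^{(n)}\rangle_q$ is an average over a centered Gaussian of variance $q$. It satisfies

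$$\frac{dA_n}{dq}=\frac{A_{n+2}}2,\qquad \sum_{n\ge j}\frac{A_n^2q^{n-j}}{(n-j)!}=\langle(\phi^{(j)})^2\rangle_q.\tag{5}$$

The second identity and the Cauchy–Schwarz inequality bound the tail of each series below by a constant times its first power of $q$.

A *chaotic solution* is a stationary solution $C=c(\tau)$, $\tau=t-t'$, with $c(0)=q>0$, $\dot c(0)=0$, and $c(\infty)=0$. It obeys $\ddot c=-\partial_cV$, where

$$V(c;q)=-\frac{c^2}2+g^2\sum_n\frac{A_n^2c^{n+1}}{(n+1)!}.$$

Energy conservation requires $V(q;q)=0$. This gives the curve $g=g_{\rm ch}(q)$ of Ref. [3]:

$$g_{\rm ch}^{-2}(q)=\Gamma(q)\equiv\sum_n\frac{2A_n^2q^{n-1}}{(n+1)!}=A_1^2+\frac{A_3^2q^2}{12}+\frac{A_5^2q^4}{360}+\cdots.\tag{6}$$

On this curve define

$$k^2=1-g^2A_1^2,\qquad \beta_n=\frac{2g^2A_n^2q^{n-1}}{(n+1)!\,k^2}\quad(n\ge3).\tag{7}$$

Since $\phi$ is nonlinear, $0<k\le1$. The weights $\beta_n$ are nonnegative and sum to 1. Writing $c(\tau)=q\rho(x)$ with $x=k\tau$, we get

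$$\rho'^2=\rho^2-\sum_{n\ge3}\beta_n\rho^{n+1},\qquad\rho(0)=1.\tag{8}$$

Hence each $q$ gives exactly one chaotic solution. Its profile decreases for $x>0$, and $0<\rho\le\operatorname{sech}x$ because $\rho'^2\ge\rho^2-\rho^4$.

The Schrödinger operator of SCS is $k^2L$, where

$$L=-\partial_x^2+1-U,\qquad U=\sum_{n\ge3}\tfrac12n(n+1)\beta_n\rho^{n-1}.\tag{9}$$

We have $L\rho'=0$, and $\rho'$ has one node. So $L$ has exactly one negative eigenvalue $-\Lambda$, and the LE is [1]

$$\lambda=-1+\sqrt{1+k^2\Lambda}>0.\tag{10}$$

The heterogeneous fixed points of static mean-field theory [3] lie on

$$g_{\rm fp}^{-2}(q)=\frac{\langle\phi^2\rangle_q}q=\sum_n\frac{A_n^2q^{n-1}}{n!}>\Gamma(q).\tag{11}$$

They are unstable when $g^2\langle\phi'^2\rangle_q>1$ [3]. This always holds, because Eq. (5) gives the Gaussian Poincaré inequality $\langle\phi'^2\rangle_q>\langle\phi^2\rangle_q/q$.

## III. Theory

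### A. Dynamic mean-field analysis of perturbations

We probe a chaotic solution by giving each neuron an independent Gaussian kick of small variance at time 0. This adds a multiple of $\delta(t)\delta(t')$ to Eq. (4). Let $G(t,t')$ be the linear response of $C$ per unit kick variance, and let $\chi(t)=G(t,t)$ be the response of the variance. Then

$$(1+\partial_t)(1+\partial_{t'})G=[1-k^2(1-U)]G-\tfrac12k^2Y[\chi(t)+\chi(t')]+\delta(t)\delta(t'),\tag{12}$$

where $U$ and $Y$ are evaluated at $x=k(t-t')$, and

$$Y=-\frac{\partial_q\partial_cV}{k^2}=-\frac{g^2}{k^2}\sum_n\frac{A_nA_{n+2}\,q^n\rho^n}{n!}.\tag{13}$$

The term with $Y$ is the feedback of the variance on the effective gain. It is absent from the two-replica calculation of the LE, in which the variance of each replica is unperturbed.

Invert the left side of Eq. (12) by integrating over the past. The resulting integral equation is a contraction in the norm $\sup e^{-p_0\max(t,t')}|G|$ for large $p_0$, since integration gains a factor $2/(1+p_0)$. It therefore has a unique solution, which vanishes for $\max(t,t')<0$. For $\operatorname{Re}p>p_0$, put

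$$u(x)=\int e^{-pT}G\!\left(T+\frac x{2k},T-\frac x{2k}\right)dT,$$

$$z=\frac{p+p^2/4}{k^2},\qquad K=\sqrt{1+z},\qquad\gamma=\frac p{2k}.$$

The function $u$ is even and is $O(e^{|x|\operatorname{Re}\gamma})$. Its value $u(0)$ is the Laplace transform $\hat\chi(p)$. Equation (12) becomes

$$(L+z)u=-u(0)\,Y\cosh\gamma x\quad(x>0),\qquad u'(0^+)=-\frac1{2k}.\tag{14}$$

Let $f_z$ be the Jost solution, defined by $(L+z)f_z=0$ and $f_z\simeq e^{-Kx}$ as $x\to\infty$. It is analytic for $\operatorname{Re}K>0$. Its Volterra equation gives the standard large-$|K|$ estimates [12]

$$f_z(x)=e^{-Kx}[1+O(1/K)],\qquad -f_z'(0)=K+O(1),\tag{15}$$

with constants depending only on $\int U$.

We also need a lower bound on $\operatorname{Re}K$. The quantity $(kK)^2$ is the product of the two numbers $1+p/2\pm\sqrt{1-k^2}$. Using $\operatorname{Re}\sqrt{z_1z_2}\ge\sqrt{\operatorname{Re}z_1\operatorname{Re}z_2}$ for $z_1,z_2$ in the right half-plane, we find

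$$(k\operatorname{Re}K)^2\ge k^2+\operatorname{Re}p+\tfrac14(\operatorname{Re}p)^2.\tag{16}$$

Thus $\operatorname{Re}K>|\operatorname{Re}\gamma|$ for $\operatorname{Re}p\ge-k^2/2$. We may therefore apply Green's identity

$$\int_0^\infty f_z\,(L+z)u\,dx=f_z(0)u'(0^+)-f_z'(0)u(0)\tag{17}$$

to Eq. (14). The result is exact:

$$\boxed{\ \hat\chi(p)=\frac{f_z(0)}{2k\,D(p)},\qquad D(p)=-f_z'(0)+\int_0^\infty f_z\,Y\cosh(\gamma x)\,dx.\ }\tag{18}$$

The function $D$ is analytic for $\operatorname{Re}p>-k^2/2$. By Eqs. (15) and (16), $D=p/(2k)+O(1)$ and $\hat\chi=1/p+O(p^{-2})$ at large $|p|$ in this half-plane.

The numerator cannot cancel an unstable zero. Indeed, $-\rho'$ is a positive zero mode of $L$ on $x>0$ with a Dirichlet condition, so $f_z(0)=0$ requires real $z\le0$. For $\operatorname{Re}p\ge0$ this happens only at $p=0$.

We call a chaotic solution **unstable** if $D$ has a zero with $\operatorname{Re}p>0$. That zero is a pole of $\hat\chi$, so the response of the variance grows exponentially. We call it **stable** if $D$ has no zero with $\operatorname{Re}p\ge0$. The inversion contour can then be moved to the left of the imaginary axis, and $\chi$ decays exponentially. In this case Eq. (17) also excludes every source-free mode of Eq. (14) with $\operatorname{Re}p\ge0$ and the same growth bound: it would have $u(0)=u'(0)=0$, hence $u=0$.

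### B. Chaotic solutions on either side of a fold

**Theorem 1.** *For any $\phi$, a chaotic solution with $g_{\rm ch}'(q)<0$ is unstable. If $g_{\rm ch}'(q_F)=0$ and*

$$M\equiv-\frac2q\int_0^\infty\partial_\tau c\;\partial_qc\;d\tau\,\bigg|_{q_F}<0,\tag{19}$$

*then all chaotic solutions with $q$ near $q_F$ are unstable, on both sides of $q_F$.*

*Proof.* At $p=0$ we have $f_0=-B\rho'$ with $B>0$. Therefore

$$D(0)=B\left[\rho''(0)+\int_0^1Y\,d\rho\right]=-\frac B{qk^2}(\partial_cV+\partial_qV)\Big|_{c=q}=-\frac{Bqg^2}{2k^2}\Gamma'(q).\tag{20}$$

The last step uses $V(q;q)=q^2(g^2\Gamma-1)/2$. Thus $D(0)$ has the sign of $g_{\rm ch}'$. Since $D$ is real on the positive axis and tends to $+\infty$, a negative slope forces a positive zero.

At a fold, let $v=\partial_qc$, taken along the branch at fixed $\tau$. It decays at infinity, because the stable manifold of $c=0$ depends smoothly on $q$. Differentiating $\ddot c=-\partial_cV$ and using $g_{\rm ch}'=0$ gives

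$$Lv=-Y,\qquad v(0)=1,\qquad v'(0)=0.$$

By Eq. (17),

$$D(p)=z\int_0^\infty f_zv\,dx+\int_0^\infty f_zY(\cosh\gamma x-1)\,dx=\frac{BM}{2k^2}\,p+O(p^2).\tag{21}$$

If $M<0$, then $D$ is negative at some $p>0$. This persists for nearby $q$ and again forces a positive zero. ∎

A positive slope therefore does not by itself settle stability.

### C. The small-variance problem

At small variance the first term of Eq. (13) is $\alpha\rho$, with feedback strength

$$\alpha=-\frac{g^2A_1A_3\,q}{k^2}.\tag{22}$$

This suggests the reduced characteristic function

$$d(z)=-f_z'(0)+\alpha I(z),\qquad I(z)=\int_0^\infty f_z\rho\,dx.\tag{23}$$

Its zeros are the eigenvalues of the nonlocal problem $(L+z)u=-\alpha u(0)\rho$ for even $u$. Rank-one nonlocal eigenvalue problems and their Hopf instabilities are familiar in reaction–diffusion theory, where the feedback is typically an integral of $u$ [13–15]. The reduction to a scalar spectral function is standard there. The specific facts we need are the following.

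**Lemma 1.** *Suppose that only $\beta_3$ and $\beta_5$ are nonzero, or that only one $\beta_n$ is nonzero. Then*

$$P(z)\equiv\frac{(z-\Lambda)I(z)}{-f_z'(0)}=1+\int\frac{d\sigma(s)}{s+z},\tag{24}$$

*where $\sigma$ is a finite, nonzero, positive measure on some $[s_0,\infty)$, $s_0>0$. In $\operatorname{Re}z\ge0$ the function $I$ has no zeros, and $d=(\alpha-R)I$ with $R(z)=(\Lambda-z)/P(z)$.*

**Lemma 2.** *Let $\beta_n=1$ for one $n\ge5$, so that $\rho=\operatorname{sech}^{2/(n-1)}[(n-1)x/2]$. Then $\Lambda=(n-1)(n+3)/4$. There is exactly one $\omega_n>0$ for which $R(i\omega_n)$ is real, and $\alpha_n\equiv R(i\omega_n)$ lies in $(n-1,\Lambda)$. Moreover:*

- *for $n-1\le\alpha<\alpha_n$, $d$ has a zero with $\operatorname{Re}z>0$;*
- *for $\alpha=\alpha_n$, its only zeros in $\operatorname{Re}z\ge0$ are $\pm i\omega_n$, which are simple and move to the left as $\alpha$ increases;*
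- *for $\alpha>\alpha_n$, it has no zeros in $\operatorname{Re}z\ge0$.*

**Lemma 3.** *Consider a sequence of chaotic solutions, with $\phi$ allowed to vary. Suppose that*

$$k\to0,\qquad\sum_nn^2|\beta_n-\beta_n^*|\to0,\qquad0\le\alpha\to\alpha^*\le\infty,\qquad\alpha k^2\to0,$$

*where $\beta^*$ has finite support, and that $\sup_x|Y/\rho-\alpha|=o(1+\alpha)$. Then all zeros of $D$ in $\operatorname{Re}p\ge0$ are $O(k^2)$, and*

$$\frac{D(k^2z)}{1+\alpha}\to\frac{d(z)}{1+\alpha^*}$$

*locally uniformly in $\operatorname{Re}z>-1/2$. Here $d$ is built from $\beta^*$ and $\alpha^*$. For $\alpha^*=\infty$ the limit is $I(z)$.*

By Hurwitz's theorem, such a sequence is eventually stable if the limit has no zero in $\operatorname{Re}z\ge0$. It is eventually unstable if the limit has a zero in $\operatorname{Re}z>0$.

We write $\alpha_H=\alpha_5\in(4,8)$ and $\omega_H=\omega_5$. These constants belong to the parameter-free problem

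$$\rho=\operatorname{sech}^{1/2}2x,\qquad L=-\partial_x^2+1-15\operatorname{sech}^22x.$$

### D. The Hopf point near the critical $\epsilon$

Consider any family of transfer functions parametrized by $a=\phi'''(0)$, with $\phi^{(5)}(0)=-b<0$ at $a=0$. For Eq. (2), $a=6\eta$. Also $b=24$, since $\phi'=1-\tanh^4x$ at $\epsilon=1/3$.

**Theorem 2.** *There is a $q_1>0$ such that the following holds for all sufficiently small $a>0$. The chaotic solutions with $q\le q_1$ form a branch with one fold, at*

$$q_F\simeq\frac{2a}b,\qquad1-g_F\simeq\frac{a^2}{2b}.\tag{25}$$

*The lower branch is unstable. The upper branch is unstable for $g_F\le g<g_H^-$ and stable for $g_H^+<g\le g_{\rm ch}(q_1)$, where $g_H^-\le g_H^+<1<g_{\rm ch}(q_1)$ and*

$$g_H^\pm-g_F\simeq\frac{(\alpha_H-4)^2a^6}{4050\,b^3}.\tag{26}$$

*At $g_H^\pm$ the only zeros of $D$ in $\operatorname{Re}p\ge0$ are a simple pair $\pm i\Omega$, with*

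$$\Omega\simeq\omega_H\frac{2a^4}{45b^2}.\tag{27}$$

The two thresholds agree to the stated order, and elsewhere we write $g_H$ for either.

*Proof.* Equation (6) gives $\Gamma(0)=1$, $\Gamma'(0)=a$, and $\Gamma''\to-b/2$ as $(a,q)\to(0,0)$. So $\Gamma$ is strictly concave on a fixed small interval. This gives Eq. (25) and $g_{\rm ch}(q_1)>1$. On the upper branch it also gives

$$\Gamma'\simeq-\frac b2(q-q_F),\qquad g-g_F\simeq\frac{\Gamma'^2}{2b}.\tag{28}$$

The lower branch is unstable by Theorem 1.

Take any sequence of solutions with $q\ge q_F$ and $(a,q)\to(0,0)$. Then $g\to1$ and $A_1\to1$. From Eqs. (5)–(7),

$$k^2\simeq\frac{A_3^2q^2}{12}+\frac{b^2q^4}{360},\qquad\beta_3=\frac{\alpha^2k^2}{12g^2A_1^2},\qquad\sum_{n\ge7}n^2\beta_n=O(q^2).\tag{29}$$

In Eq. (13) the $n=3$ term is $O(\alpha q^2)\rho$. The remaining higher terms are $O(q^5/k^2)\rho=O(q)\rho$. Also, $\alpha k^2=O(q)$. Since $\rho''(0)=-\sum(n-1)\beta_n/2$, Eq. (20) yields

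$$-\frac{qg^2}{k^2}\Gamma'=\alpha-2\beta_3-4\beta_5+o(1+|\alpha|).\tag{30}$$

The left side is nonnegative, so eventually $\alpha>0$. After passing to a subsequence, all hypotheses of Lemma 3 hold, with $\beta^*$ supported on $\{3,5\}$.

Let $\Delta=4050\,b^3(g-g_F)/a^6$. There are two cases.

*(i) $\alpha^*<\infty$.* By Eq. (29), $\beta_3\to0$, so the limiting profile is purely quintic. Equation (30) gives $\alpha^*\ge4$ and $\Gamma'=O(q^3)$. Hence $q\simeq q_F$ by Eq. (28), and

$$k^2\simeq\frac{2a^4}{45b^2},\qquad-\Gamma'=[\alpha^*-4+o(1)]\frac{a^3}{45b},\qquad\Delta\to(\alpha^*-4)^2.\tag{31}$$

By Lemma 2, the solutions are eventually unstable if $\alpha^*<\alpha_H$ and eventually stable if $\alpha^*>\alpha_H$.

*(ii) $\alpha^*=\infty$.* The limit in Lemma 3 is $I$, so the solutions are eventually stable by Lemma 1. Since $k^2/q\ge{\rm const}\times q_F^3$, Eqs. (28) and (30) give $\Delta\to\infty$.

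The sequence was arbitrary. Hence, for each $\delta>0$, there is a neighborhood of $(a,q)=(0,0)$ in which $\Delta<(\alpha_H-4)^2-\delta$ implies instability and $\Delta>(\alpha_H-4)^2+\delta$ implies stability. Fix $q_1$ using one value of $\delta$. Solutions with bounded $\Delta$ enter every smaller neighborhood as $a\to0$.

Let $g_H^-$ be the first coupling at which the upper branch is not unstable, and $g_H^+$ the last at which it is not stable. Both obey Eq. (26). Stability and instability are open conditions, so at these couplings $D$ has a zero on the imaginary axis. There $\alpha\to\alpha_H$, and Lemmas 2 and 3 identify the critical zeros as a simple pair with $\Omega\simeq\omega_Hk^2$. ∎

The proof shows why the fold behaves this way. A small-amplitude fold lies near the maximum of the mean gain $A_1(q)$. Because $A_3=2A_1'$, the cubic term in the equation for $c(\tau)$ nearly vanishes there. The covariance then has a quintic profile, whose width shrinks as $q^{-2}$. This narrowing is fast enough to make the integral (19) negative. For the quintic problem, Eq. (A3) gives

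$$M_5=\tfrac12-\mathsf G=-0.4159\ldots,$$

where $\mathsf G$ is Catalan's constant.

### E. Lyapunov exponent and phase diagram

At the Hopf point $\Lambda\to8$. Equations (10) and (31) give the LE at the onset of stable chaos:

$$\lambda(g_H)\simeq4k^2\simeq\frac{8a^4}{45b^2}.\tag{32}$$

Setting $a=6\eta$ and $b=24$ in Eqs. (25), (26), and (32) proves Eq. (3).

For the family (2), Theorem 2 covers all chaotic solutions with $\eta>0$ near $(g,\epsilon)=(1,1/3)$. Indeed, $|\phi(x)|<|x|$ for $x\ne0$ at $\epsilon=1/3$. So $\sup_{q\ge q_1}\langle\phi^2\rangle_q/q<1$, uniformly for nearby $\epsilon$, and Eq. (11) excludes solutions with $q\ge q_1$. For small $\eta>0$ the diagram is as follows.

| Coupling | FP$_0$ | Chaotic solutions |
|---|---|---|
| $g<g_F$ | stable | none |
| $g_F<g<g_H$ | stable | two, both unstable |
| $g_H<g<1$ | stable | upper stable, lower unstable |
| $g$ slightly above $1$ | unstable | one, stable |

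## IV. A sigmoid without stable stationary chaos

The instability does not require a fold or bistability.

**Theorem 3.** *There are $(\epsilon_1,\epsilon_2)$ arbitrarily close to $(1/3,1/5)$ such that the increasing sigmoid*

$$\phi(x)=\tanh x+\epsilon_1\tanh^3x+\epsilon_2\tanh^5x$$

*has $\phi'''(0)<0$ and no chaotic solution for $g\le1$, while on an open interval of couplings $g>1$ its chaotic solution is unique and unstable.*

*Proof.* At $(1/3,1/5)$ we have $\phi'=1-\tanh^6x$. Thus $\phi'''(0)=\phi^{(5)}(0)=0$ and $\phi^{(7)}(0)=-720$. Put $\kappa=2\cdot720^2/8!$, and fix $\alpha^*\in(6,\alpha_7)$. For small $q_0$, choose $(\epsilon_1,\epsilon_2)$ so that

$$A_3(q_0)=-\alpha^*\kappa q_0^5,\qquad A_5(q_0)=0.$$

This is a linear system whose matrix at $q_0=0$ is triangular, with diagonal $(6,120)$. It has a solution, which tends to $(1/3,1/5)$ as $q_0\to0$.

*Instability.* At $q=q_0$ we have

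$$k^2\simeq\kappa q_0^6,\qquad\sum_{n\ne7}n^2\beta_n=O(q_0^2),\qquad\alpha\to\alpha^*.$$

The $n=3$ and $n=5$ terms of Eq. (13) vanish, so $Y=[\alpha+O(q_0)]\rho$. Lemmas 2 and 3, with $n=7$, show that this solution is unstable for small $q_0$. So are the solutions with nearby $q$.

*Uniqueness.* Let $q,q_0\le q_1$ and $y=q-q_0$. Below, $o(\cdot)$ is uniform as $q_1\to0$. Starting from $A_7=-720+o(1)$, integration of Eq. (5) gives

$$A_5=-[360+o(1)]y,\qquad A_3=-\alpha^*\kappa q_0^5-[90+o(1)]y^2.$$

Differentiating Eq. (6),

$$\Gamma'=A_1A_3+\frac{A_3A_5q^2+2A_3^2q}{12}+\frac{A_5A_7q^4+4A_5^2q^3}{360}+[6\kappa+o(1)]q^5.$$

We have $2|y|q^4\le q(y^2+q^6)$, and likewise with $q_0$ in place of $q$. Together with Taylor's formula, this gives $q^5=q_0^5+o(q_0^5+y^2)$ and $|y|q^4=o(q_0^5+y^2)$. Consequently,

$$\Gamma'=-(\alpha^*-6)\kappa q_0^5-90y^2+o(q_0^5+y^2).$$

Fix $q_1$ small enough that this is negative on $[0,q_1]$. In particular, $\phi'''(0)=\Gamma'(0)<0$ and $g_{\rm ch}(q_0)>1$.

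For $q\ge q_1$, the argument of Sec. III E bounds $\Gamma$ by a constant less than 1, whereas $\Gamma(q_0)\to1$ as $q_0\to0$. Hence $\Gamma(q)=g^{-2}$ has exactly one root for $g$ near $g_{\rm ch}(q_0)$, and no positive root for $g\le1$. ∎

In this interval FP$_0$ is unstable because $g>1$, and the heterogeneous fixed points are unstable by Sec. II. Taking $\alpha^*$ close to $\alpha_7$ makes the unstable eigenvalues of the chaotic solution a complex pair.

## V. Conclusions

Equation (18) reduces the linear stability of any stationary chaotic state of the SCS model to the zeros of one function. It shows that the lower branch found in Ref. [3] is unstable for every admissible transfer function. Near $\phi'''(0)=0$ it also establishes the coexistence of stable chaos with the rest state. In that regime, however, the fold joins two unstable states, and stable stationary chaos begins at a Hopf point of the population variance. Theorem 3 shows that even uniqueness of the chaotic solution, with $\phi$ monotone and $g>1$, does not guarantee its stability.

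The unstable windows established here are narrow. Their existence does not conflict with the simulations of Ref. [3], whose steps in $g$ are far larger than the width in Eq. (3). We have not determined the stability of the upper branch at $\epsilon$ of order one, where the fold may well be of attractor–repeller type. Equations (18) and (19) reduce that question to an ordinary differential equation. A sign change of $M$ along the line of folds would give a double zero eigenvalue, as at a Bogdanov–Takens point.

The nonlinear outcome of the instability also remains open. For the sigmoids of Theorem 3, chaos with a persistently oscillating variance is a natural candidate, but we have not proved that it occurs.

## Appendix: Proofs of the lemmas

### Lemma 1

Consider $L$ on $x>0$ with a Neumann condition. Its spectrum is that of the even functions on the line. The second eigenvalue on the line is 0, and it is simple with an odd eigenfunction. So the Neumann spectrum consists of $-\Lambda$ and a subset of some $[s_0,\infty)$, $s_0>0$.

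Let $L\theta_s=s\theta_s$, with $\theta_s(0)=1$ and $\theta_s'(0)=0$. For $s$ in the spectrum, $\theta_s$ grows at most linearly. Define $e_j(s)=\int_0^\infty\theta_s\rho^jdx$. Equation (8) gives

$$L\rho^j=(1-j^2)\rho^j+\sum_n\beta_n\left(j-\frac{n+1}2\right)(j+n)\rho^{j+n-1}.\tag{A1}$$

Integrating against $\theta_s$,

$$(s+j^2-1)e_j=\sum_n\beta_n\left(j-\frac{n+1}2\right)(j+n)\,e_{j+n-1}.\tag{A2}$$

Fix $s>0$ in the spectrum. For all large $j$ we have $e_j>0$, because $\rho^j/\int\rho^j$ concentrates at $x=0$. Let $n_{\max}$ be the largest index with $\beta_n\ne0$. Downward induction in Eq. (A2) gives $e_j\ge0$ for all integers $j\ge(n_{\max}+1)/2$. Under either hypothesis of the lemma, this range contains every $n$ with $\beta_n\ne0$. Setting $j=1$ now gives

$$s\,e_1(s)=-\tfrac12\sum_n\beta_n(n^2-1)e_n(s)\le0.$$

The eigenfunction expansion theorem [12] provides a positive measure $\mu$ on the spectrum, with $\int d\mu/(1+s^2)<\infty$, such that $u\mapsto\int u\theta_s\,dx$ is unitary onto $L^2(\mu)$ and diagonalizes $L$. The function $\rho$ lies in the domain of every power of $L$. Hence $(1+|s|)e_1$ is $\mu$-integrable, and $\int e_1d\mu=\rho(0)=1$. By Eq. (17),

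$$\frac{I(z)}{-f_z'(0)}=[(L+z)^{-1}\rho](0)=\int\frac{e_1(s)\,d\mu(s)}{s+z}.$$

Multiplying by $z-\Lambda$ gives Eq. (24), with $d\sigma=-(s+\Lambda)e_1d\mu$. The ground state drops out, so $\sigma\ge0$. Also $\sigma\ne0$, because $\rho$ is not an eigenfunction of $L$.

For $\operatorname{Re}z\ge0$ we have $\operatorname{Re}P>1$, and $f_z'(0)$ vanishes only at $z=\Lambda$. Thus $I(z)\ne0$ for $z\ne\Lambda$. Finally, $I(\Lambda)>0$ because the ground state is positive. The formula $d=(\alpha-R)I$ follows from the definitions. ∎

### Lemma 2

By Eq. (A1), $\rho^{(n+1)/2}$ is a positive eigenfunction, which gives $\Lambda$.

*Behavior at $z=0$.* With $f_0=-B\rho'$, we have $I(0)=B/2$ and $d(0)=B(\alpha-n+1)/2$. Thus $R(0)=n-1$.

The function $v=\rho+\frac{n-1}2x\rho'$ satisfies $Lv=-(n-1)\rho$, $v(0)=1$, and $v'(0)=0$. At $\alpha=n-1$, Eq. (17) gives $d(z)=z\int f_zv$. Therefore $R'(0)=-M_n$, where

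$$M_n=-2\int_0^\infty\rho'v\,dx=1-(n-1)\int_0^\infty x\rho'^2dx.$$

Let $r=4/(n-1)$ and $S_r=\int_0^\infty y\operatorname{sech}^ry\,dy$. Then $M_n=1-r(S_r-S_{r+2})$. Integrating $y(\operatorname{sech}^ry)''$ gives $r^2S_r-r(r+1)S_{r+2}=1$. Hence

$$M_n=\frac r{r+1}(1-S_r).\tag{A3}$$

For $n\ge5$, the inequality $\operatorname{sech}y>e^{-y}$ implies $S_r>r^{-2}\ge1$. So $M_n<0$ and $R'(0)>0$. For $n=5$, $S_1=2\mathsf G$.

*The imaginary axis.* The reciprocal of a nonzero Stieltjes function is a complete Bernstein function (Ref. [16], Theorems 6.2 and 7.3). For the function (24), which tends to 1 at infinity, this means

$$\frac1{P(z)}=\frac1{P(0)}+\int\frac z{s+z}\,d\nu(s),$$

where $\nu$ is a positive measure on $(0,\infty)$ of mass $1-1/P(0)>0$. It follows that

$$\frac{\operatorname{Im}R(i\omega)}\omega=-1+\int\frac{s(s+\Lambda)}{s^2+\omega^2}\,d\nu,\tag{A4}$$

$$\operatorname{Re}R(i\omega)=R(0)+\int\frac{\omega^2(s+\Lambda)}{s^2+\omega^2}\,d\nu,\tag{A5}$$

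$$R'(z)=-1+\int\frac{s(s+\Lambda)}{(s+z)^2}\,d\nu.\tag{A6}$$

The right side of Eq. (A4) decreases strictly from $R'(0)>0$ to $-1$. It therefore vanishes at exactly one $\omega_n>0$. Equation (A5) gives $\alpha_n>n-1$.

Since $\operatorname{Re}(s+i\omega)^{-2}<(s^2+\omega^2)^{-1}$, Eqs. (A4) and (A6) give $\operatorname{Re}R'(i\omega_n)<0$. The roots $\pm i\omega_n$ of $R=\alpha_n$ are thus simple, with $\operatorname{Re}(dz/d\alpha)<0$.

*Counting.* The zeros of $d$ in $\operatorname{Re}z\ge0$ solve $z+\alpha P(z)=\Lambda$. They stay bounded for bounded $\alpha$. There are none for $\alpha\ge\Lambda$, because $\operatorname{Re}P>1$. In particular, $\alpha_n<\Lambda$.

As $\alpha$ decreases, zeros can enter the half-plane only through the imaginary axis, hence only at $\alpha_n$ or $n-1$. So there are none for $\alpha>\alpha_n$, only $\pm i\omega_n$ at $\alpha_n$, and exactly two for $n-1<\alpha<\alpha_n$. At $\alpha=n-1$ there is a zero in $(0,\Lambda)$, because $R(0)=n-1$, $R'(0)>0$, and $R(\Lambda)=0$. ∎

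### Lemma 3

The profiles converge, by continuous dependence for the second-order equation obeyed by $\rho$. The potentials are bounded by a fixed multiple of $\operatorname{sech}^2x$, so they converge in $L^1$. The Jost solutions then converge as well. For $p=k^2\zeta$ with bounded $\zeta$, we have $z-\zeta\to0$ and $\gamma\to0$. Dominated convergence in Eq. (18) gives the stated limit.

It remains to exclude zeros with $\operatorname{Re}p\ge0$ and $|p|/k^2\to\infty$. Along such a sequence $|K|\to\infty$, so Eq. (15) holds uniformly. After passing to a subsequence, one of two cases occurs.

*(i) $p\to0$.* Then $K^2\simeq p/k^2$. Hence $|\arg K|\le\pi/4+o(1)$ and $\gamma/K\to0$. Rescale $x$ by $|K|$ in Eq. (18). Using $\rho(0)=1$, $|\rho'|\le1$, and dominated convergence, we get

$$\frac DK=1+\frac\alpha{K^2}+o\!\left(1+\frac\alpha{|K|^2}\right).$$

Since $\alpha\ge0$ and $|\arg K^2|\le\pi/2+o(1)$, eventually $|1+\alpha/K^2|\ge\frac12(1+\alpha/|K|^2)$. So $D\ne0$.

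*(ii) $p$ tends to a nonzero limit, possibly infinite.* Put $E=k(K-\gamma)$. It satisfies $E^2+pE=p+k^2$, and $\operatorname{Re}E\ge0$ by Eq. (16). If $p\to\infty$, then $E\to1$. Otherwise the limit of $E$ is nonzero and obeys $1/p=(1-E)/E^2$. It cannot be purely imaginary, since that would give $\operatorname{Re}(1/p)<0$.

Thus eventually $\operatorname{Re}E\ge E_0>0$. The integrand in Eq. (18) is then $O[(1+\alpha)e^{-E_0x/k}]$, and

$$kD=kK+O(k)+O[(1+\alpha)k^2]=kK+o(1).$$

Since $|kK|\ge E_0$, again $D\ne0$. ∎
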